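\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conclusion}[thm]{Conclusion}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{observation}[thm]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\tp}{tp}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\seq}{{}^{\omega>}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{The Automorphism Tower of an Arbitrary Group Without Choice}
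\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan and Shelah proved in $ZF$ that the automorphism tower of a centerless group $G$ is shorter than $\theta_{\Pw(\seq G)}$, the first nonzero ordinal which is not an image of $\Pw(\seq G)$.

We bound the tower, in $ZF$, with no assumption on the center. The tower of every group is centerless by the first closure ordinal of set recursion with the power set operation, hence by the first power admissible ordinal. This gives a bound of the kind Hamkins asked for. For centerless groups, well orderable or not, the same method lowers the bound of Kaplan and Shelah.

We then ask whether $\seq G$ is needed. It can be replaced by $G\times G$ when $G$ has no nontrivial abelian ascendant subgroup. It cannot in general be replaced by $G$, so Thomas' theorem in its original form is not provable in $ZF$.
\end{abstract}
\maketitle

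\section{Introduction}

\subsection*{Background}

The automorphism tower of a group $G$ is the direct system with $G^0=G$, $G^{\alpha+1}=\Aut(G^\alpha)$ and direct limits at limit stages. The map $G^\alpha\to G^{\alpha+1}$ sends an element to conjugation by it, so its kernel is the center. The height $\tau_G$ is the first $\alpha$ at which this map is bijective. Once a group in the tower is centerless, so are all later ones, and the maps may be regarded as inclusions.

Most of what is known concerns centerless $G$. Wielandt \cite{W} showed that $\tau_G$ is finite when $G$ is, and Thomas \cite{T1,T2} showed in $ZFC$ that $\tau_G<(2^{|G|})^+$ when $G$ is infinite. Tall towers were constructed by Just, Shelah and Thomas \cite{JST}, by Shelah \cite{Sh}, and recently by Halevi and Kaplan \cite{HK}, who reach height $\kappa^+$ in every infinite cardinality $\kappa$.

Kaplan and Shelah \cite{KS} removed choice from Thomas' theorem. Write $\theta_A$ for the least nonzero ordinal which is not an image of the set $A$, and $\tau_{|k|}$ for the least ordinal above the heights of all centerless groups that inject into the set $k$. Their main theorem is
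\begin{equation}\label{eq:KS}
ZF\vdash\ \tau_{|k|}<\theta_{\Pw(\seq k)} .
\end{equation}

Much less is known when $G$ has a center. Hamkins \cite{H} proved that the tower still terminates, and that it does so before the next inaccessible cardinal. He singled out the problem of bounding the first centerless stage explicitly in terms of $|G|$, and \cite{HK} still records that there is no explicit bound. The proof of \eqref{eq:KS} embeds the whole tower in $\Pw(\seq G)$, which is impossible in general: \cite{H} contains a countable $G$ with $|G^2|=2^{2^{\aleph_0}}$.

\subsection*{Results}

In section \ref{sec:rec} we attach two ordinals to a nonempty set $k$. Neither definition mentions groups. The ordinal $\lambda_k$ is the first one that set recursion cannot compute from $\Pw(\seq k)$ and its elements. The ordinal $\gamma_k$ is the first level above $\omega$ at which the cumulative hierarchy $V_\gamma(k)$ over $k$ is closed under set recursion with the power set operation. Call a group \emph{$k$-generated} if it is generated by the range of a function on $k$.

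\begin{thm}\label{thm:A}
$(ZF)$ Let $G$ be a $k$-generated group.
\begin{enumerate}
\item $G^{\gamma_k}$ is centerless, and $\tau_G<\theta_{\Pw(V_{\gamma_k}(k))}$.
\item If $G$ is centerless then $\tau_G\le\lambda_k$. Hence $\tau_{|k|}\le\lambda_k+1<\theta_{\Pw(\seq k)}$.
\end{enumerate}
\end{thm}

Clause (1) appears to be new even for countable groups in $ZFC$. The ordinal $\gamma_k$ is at most the first power admissible ordinal over $k$, which comes before any level that contains $k$ and satisfies $ZF$ (observation \ref{obs:adm}).

Thomas' theorem says $\tau_G<\theta_{\Pw(G)}$, whereas \eqref{eq:KS} uses all finite sequences from $G$. For a large class of groups, pairs are enough.

\begin{thm}\label{thm:B}
$(ZF)$ If $G$ has no nontrivial abelian ascendant subgroup, then $\tau_G<\theta_{\Pw(G\times G)}$.
\end{thm}

One would most like to have Thomas' inequality itself in $ZF$. We show that it can fail by an arbitrary amount.

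\begin{thm}\label{thm:C}
Let $M$ be a countable transitive model of $ZFC+GCH$ and let $\alpha\in M$ be an ordinal. Some symmetric extension of $M$, with the same $\aleph_3$, contains a centerless metabelian group $G$ such that
\[
\theta_{\Pw(G)}\le\aleph_3\qquad\text{and}\qquad\tau_G=3+\alpha .
\]
Thus, if $ZF$ is consistent, it does not prove that $\tau_G<\theta_{\Pw(G)}$ for all centerless $G$.
\end{thm}

Two things are not settled here. We prove no lower bounds matching theorem \ref{thm:A}; in particular we do not know whether the first centerless stage can be $\gamma_k$. We also do not know whether $\tau_G<\theta_{\Pw(G\times G)}$ holds for every centerless group.

\subsection*{A note on the order of reading}

For the bound on the first centerless stage, read sections \ref{sec:rec} and \ref{sec:arb}. Theorem \ref{thm:B} needs only fact \ref{fact:KS} and section \ref{sec:pairs}. Theorem \ref{thm:C} is proved in section \ref{sec:thomas} and the appendix, without recursion theory.

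\begin{notation}
\leavevmode
\begin{enumerate}
\item The identity of a group is $e$, the trivial group is $1$, and ${}^xy=xyx^{-1}$.
\item $\nor_L(H)$ is the normalizer of $H$ in $L$. Iterating it, with unions at limits, gives $\nor^\beta_L(H)$.
\item ``Almost all'' means all but finitely many.
\end{enumerate}
\end{notation}

\section{Recursion Without Choice}\label{sec:rec}

Fix a nonempty set $k$. We treat its elements as atoms, simulated in $ZF$ in the usual way. Put $V_0(k)=k$ and $V_{\alpha+1}(k)=k\cup\Pw(V_\alpha(k))$, with unions at limits.

\begin{defn}
\leavevmode
\begin{enumerate}
\item (Normann \cite{N}) The partial \emph{recursive} set functions $\{c\}$, $c<\omega$, are generated inductively by the following schemes: projections, $x\setminus y$, $\{x,y\}$, composition, enumeration $(c,\bar x)\mapsto\{c\}(\bar x)$, and bounded union $\bigcup_{y\in x}\{c\}(y,\bar z)$. A bounded union is defined when all its terms are.
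\item (See Moss \cite{Mo}) Adding the scheme $x\mapsto\Pw(x)$ gives the \emph{power recursive} functions.
\end{enumerate}
\end{defn}

We use the following standard properties, whose proofs involve no choice (\cite{N}, \cite[Chapter X]{Sa}). Both classes contain the rudimentary functions, and so $\Delta_0$-separation. They are closed under $x\mapsto\{f(y):y\in x\}$, under recursion along the ordinals, and under definition by cases, where only the selected case has to halt. They satisfy the recursion theorem, so a procedure may call itself.

\begin{defn}
\leavevmode
\begin{enumerate}
\item Let $P=\Pw(\seq k)$. Let $\E_k$ be the set of all values of recursive functions at arguments $(P,\omega,p_1,\dots,p_n)$ with $p_i\in k\cup P$. Let $\lambda_k$ be the least ordinal not in $\E_k$.
\item Let $f(\alpha)$ be the least $\beta$ such that all values of power recursive functions at arguments in $V_\alpha(k)$ lie in $V_\beta(k)$. Let $\gamma_k=\sup_n f^n(\omega+1)$.
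\end{enumerate}
\end{defn}

So $\E_k$ is closed under recursive functions, and $\gamma_k$ is the least $\gamma>\omega$ such that $V_\gamma(k)$ is closed under power recursive functions. It is a limit ordinal, and $\E_k\subseteq V_{\gamma_k}(k)$.

\begin{observation}\label{obs:small}
$(ZF)$ Call $Y\in\E_k$ \emph{small} if $\E_k$ contains a function from a subset of $\seq k$ onto $Y$.
\begin{enumerate}
\item $k$ and $\omega$ are small. If $Y,Y'$ are small, so are $Y\cup Y'$, $Y\times Y'$ and $\seq Y$.
\item If $Y$ is small, then $\Pw(Y)\in\E_k$ and $\Pw(Y)\subseteq\E_k$.
\item Every $k$-generated group is isomorphic to a small one.
\item $\lambda_k+1<\theta_P$.
\end{enumerate}
\end{observation}

\begin{proof}
Fix $a\in k$. Code a finite list of members of $\seq k$ by concatenating them and then appending copies of $a$, so that the total length codes the list of lengths. This injection lies in $\E_k$, and (1) follows. The subsets of $Y$ are the images of the members of $P$, which gives (2). A $k$-generated group is the quotient of the small set of group words over $k$ by a congruence, and the congruence is in $\E_k$ by (2). This gives (3). Finally, the coding shows that $P$ maps onto $\omega\times\seq(k\cup P)$, hence onto $\E_k$, hence onto the infinite ordinal $\lambda_k$.
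\end{proof}

Call a limit ordinal $\delta>\omega$ \emph{power admissible over $k$} if $V_\delta(k)$ satisfies $\Sigma_1$-collection in the language with a symbol for the power set operation.

\begin{observation}\label{obs:adm}
$(ZF)$ If $\delta$ is power admissible over $k$, then $\gamma_k\le\delta$. The least such $\delta$ is smaller than every $\kappa$ with $k\in V_\kappa\models ZF$.
\end{observation}

\begin{proof}
A derivation is a set of assertions ``$\{c\}(\bar x)=y$'', each labelled by an ordinal and each following by a scheme from assertions with smaller labels. Being a derivation is $\Delta_0$ in this language. By induction, using collection at bounded unions, every halting computation with arguments in $V_\delta(k)$ has a derivation in $V_\delta(k)$. So $V_\delta(k)$ is closed under power recursive functions. The second statement is the reflection theorem applied in $V_\kappa$.
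\end{proof}

\section{The Tower of a Centerless Group}\label{sec:centerless}

Let $G$ be centerless. For a tuple $\bar x$ from its tower, $\tp(\bar x)$ is the set of group words $w(\bar z)$, with coefficients in $G$, such that $w(\bar x)=e$. For a single element we write $\hat x=\tp(x)$. Our starting point is the following.

\begin{fact}[{\cite[section 3]{KS}}]\label{fact:KS}
$(ZF)$ The tower of a centerless group $G$ terminates. If $L=G^{\tau_G}$, then $C_L(G)=1$, $\nor_L(G^\alpha)=G^{\alpha+1}$ for all $\alpha$, and $x\mapsto\hat x$ is injective on $L$.
\end{fact}

\begin{defn}
For $x\in L$, the \emph{stage} $\rho(x)$ is the least $\alpha$ with $x\in G^\alpha$. It is zero or a successor. Let $\hat G^\alpha=\{\hat x:x\in G^\alpha\}$.
\end{defn}

In the rest of this section $G$ is small, and ``recursive'' allows fixed parameters from $\E_k$. The set of words is small, so all types belong to $\E_k$. We shall compute $\rho(x)$ from $\hat x$. The difficulty is that we must multiply elements given only by their types, before we know their stages.

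\begin{claim}\label{cla:J}
$(ZF)$ There is a partial recursive $J$ with $J(\langle\hat x_1,\dots,\hat x_n\rangle)=\tp(x_1,\dots,x_n)$ for all $n$ and all $x_1,\dots,x_n\in L$.
\end{claim}

\begin{proof}
From $\hat x$ we can read off whether $x\in G$, and if so which element it is. By substitution we can also read off the type of any word in $x$ and elements of $G$.

If all $x_i$ lie in $G$, compute the answer in $G$. Otherwise $\max_i\rho(x_i)=\sigma+1$ for some $\sigma$. Let $x$ be one of the $x_i^{\pm1}$ or an element of $G$, and let $u\in G^\sigma$. For a word $w$ with coefficients $g_1,\dots,g_m$,
\[
w({}^xu,g_1,\dots,g_m)=e\iff w(u,{}^{x^{-1}}g_1,\dots,{}^{x^{-1}}g_m)=e .
\]
The elements $u$ and ${}^{x^{-1}}g_j$ all lie in $G^\sigma$, and the types of the latter are read off from $\hat x$. So calls to $J$ on tuples from $G^\sigma$ compute the type of ${}^xu$ from $\hat x$ and $\hat u$. Moreover ${}^xu$ is again in $G^\sigma$.

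Repeating this letter by letter, we compute the type of ${}^{w(\bar x)}g$ for every word $w(\bar z)$ and every $g\in G$. By fact \ref{fact:KS}, $w(\bar x)=e$ if and only if this type is $\hat g$ for all $g\in G$. This gives $\tp(\bar x)$.

The procedure does not use the value of $\sigma$, so the recursion theorem turns it into a partial recursive function. By induction on $\max_i\rho(x_i)$, it halts with the correct answer.
\end{proof}

The next claim is a recursive form of the absoluteness lemma in \cite{KS}.

\begin{claim}\label{cla:levels}
$(ZF)$ The function $\alpha\mapsto\hat G^\alpha$ is recursive.
\end{claim}

\begin{proof}
We use recursion on $\alpha$; only successor steps need an argument. Claim \ref{cla:J} gives the multiplication on $\hat G^\alpha$, which we identify with $G^\alpha$. A function from $G$ to types is coded by a subset of a small set, so by separation we can form the set of all $f:G\to G^\alpha$. For each such $f$, form the relation $\varphi_f$ consisting of the pairs $(u,v)$ from $G^\alpha$ such that
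\[
w(u,\bar g)=e\iff w(v,f(\bar g))=e\qquad\text{for all words }w(z,\bar g).
\]
If $\varphi\in\Aut(G^\alpha)$ and $f=\varphi\restriction G$, this says that $u$ and $\varphi^{-1}(v)$ have the same type. So $\varphi_f=\varphi$. Keeping those $\varphi_f$ which are automorphisms, we obtain $\Aut(G^\alpha)$, and evaluating words in this group gives $\hat G^{\alpha+1}$.
\end{proof}

\begin{claim}\label{cla:R}
$(ZF)$ There is a partial recursive $R$ with $R(\hat x)=\rho(x)$ for all $x\in L$.
\end{claim}

\begin{proof}
If $x\in G$, return $0$. Otherwise let $\beta_0=0$ and
\[
\beta_{n+1}=\sup\Big(\{\beta_n\}\cup\big\{R\big(\tp({}^{x^{\pm1}}y)\big):\hat y\in\hat G^{\beta_n}\big\}\Big),
\]
and return $\beta+1$, where $\beta=\sup_n\beta_n$. This defines a partial recursive function by the last two claims and the recursion theorem.

Let $\rho(x)=\sigma+1$, and assume that $R$ is correct on elements of lower stage. If $\beta_n\le\sigma$, then all the conjugates above lie in $G^\sigma$. So the calls halt and $\beta_{n+1}\le\sigma$. Hence $\beta$ is defined and $\beta\le\sigma$. By construction $x$ normalizes $\bigcup_nG^{\beta_n}=G^\beta$. Thus $x\in G^{\beta+1}$, and $\beta=\sigma$.
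\end{proof}

\begin{mainthm}\label{thm:centerless}
$(ZF)$ If $G$ is centerless and $k$-generated, then $\tau_G\le\lambda_k$. Hence $\tau_{|k|}\le\lambda_k+1<\theta_{\Pw(\seq k)}$.
\end{mainthm}

\begin{proof}
By observation \ref{obs:small} we may assume that $G$ is small. If $\beta<\tau_G$, there is $x\in L$ with $\rho(x)=\beta+1$. Since $\hat x\in\E_k$, we get $\beta=\bigcup R(\hat x)\in\E_k$. So $\tau_G\le\lambda_k$. A group that injects into $k$ is $k$-generated, and the last inequality is observation \ref{obs:small}(4).
\end{proof}

\section{The Tower of an Arbitrary Group}\label{sec:arb}

Now let $G$ be any group, and let $\pi_{\alpha\beta}:G^\alpha\to G^\beta$ be the maps of its tower. The function
\[
\alpha\mapsto\langle G^\beta,\pi_{\beta\beta'}:\beta\le\beta'\le\alpha\rangle
\]
is power recursive in $G$. Indeed, $\Aut(H)$ is obtained from $\Pw(H\times H)$ by separation, and a direct limit is a quotient of a disjoint union.

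\begin{defn}
An element $g\in G^\alpha$ \emph{dies} if $\pi_{\alpha\beta}(g)=e$ for some $\beta\ge\alpha$. The least such $\beta$ is denoted $d(\alpha,g)$.
\end{defn}

If $g\ne e$ dies, then $d(\alpha,g)=\sigma+1$, where $\sigma\ge\alpha$ is least such that $\pi_{\alpha\sigma}(g)$ is central in $G^\sigma$. Hamkins' proof takes a closure point of $d$, and the obstacle to a bound is that $d$ is defined by an unbounded search. The search can be eliminated, because the commutators of $g$ die before $g$ does.

\begin{claim}\label{cla:death}
$(ZF)$ There is a partial function $\Delta$, power recursive in $G$ and $\omega$, such that $\Delta(\alpha,g)=d(\alpha,g)$ whenever $g\in G^\alpha$ dies.
\end{claim}

\begin{proof}
If $g=e$, return $\alpha$. Otherwise let $\beta_0=\alpha$ and
\[
\beta_{n+1}=\sup\big\{\Delta\big(\beta_n,[\pi_{\alpha\beta_n}(g),h]\big):h\in G^{\beta_n}\big\},
\]
and return $\beta+1$, where $\beta=\sup_n\beta_n$. The recursion theorem provides such a $\Delta$.

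We prove correctness by induction on $d(\alpha,g)$, for all $\alpha$ and $g$ at once. Let $g\neq e$ and $d(\alpha,g)=\sigma+1$. Suppose that $\beta_n\le\sigma$. Since $\pi_{\alpha\sigma}(g)$ is central, each of the commutators above has trivial image in $G^\sigma$. By the induction hypothesis the calls halt with the correct values, and $\beta_n\le\beta_{n+1}\le\sigma$. Hence $\beta$ is defined and $\beta\le\sigma$.

Every element of $G^\beta$ is the image of some $h\in G^{\beta_n}$, and $[\pi_{\alpha\beta_n}(g),h]$ dies by stage $\beta_{n+1}\le\beta$. So $\pi_{\alpha\beta}(g)$ is central in $G^\beta$, and $\beta=\sigma$.
\end{proof}

\begin{mainthm}\label{thm:arbitrary}
$(ZF)$ Let $G$ be any $k$-generated group, and put $\gamma=\gamma_k$ and $k^*=V_\gamma(k)$. Then $G^\gamma$ is centerless, and
\[
\tau_G\le\gamma+\lambda_{k^*}<\theta_{\Pw(k^*)} .
\]
\end{mainthm}

\begin{proof}
We may assume that $G\in k^*$. Then $G^\alpha\in k^*$ for all $\alpha<\gamma$, since $k^*$ is closed under power recursive functions. We finish as in \cite{H}. Let $z$ be central in $G^\gamma$, say $z=\pi_{\alpha\gamma}(g)$ with $\alpha<\gamma$. Then $g$ dies, so $d(\alpha,g)=\Delta(\alpha,g)\in k^*$. This means that $d(\alpha,g)<\gamma$, so $z=e$.

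The pairs $(\alpha,g)$ with $\alpha<\gamma$ and $g\in G^\alpha$ belong to $k^*$, so $G^\gamma$ is $k^*$-generated. Theorem \ref{thm:centerless} gives $\tau_G\le\gamma+\lambda_{k^*}$. Since $\gamma\subseteq k^*$ and $\seq k^*\subseteq k^*$, both summands are less than $\theta_{\Pw(k^*)}$. This is an infinite initial ordinal, so it exceeds their sum.
\end{proof}

This completes the proof of theorem \ref{thm:A}. Observation \ref{obs:adm} gives a version that does not mention recursion.

\begin{conclusion}
$(ZF)$ If $\delta$ is power admissible over $k$ and $G$ is any $k$-generated group, then $G^\delta$ is centerless and $\tau_G<\theta_{\Pw(V_\delta(k))}$.
\end{conclusion}

\section{From Finite Sequences to Pairs}\label{sec:pairs}

In this section $G$ is centerless and $L=G^{\tau_G}$. Instead of a whole type, we attach to $x\in L$ only the partial automorphism that it induces on $G$.

\begin{claim}\label{cla:pairs}
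$(ZF)$ If $C_L(G\cap{}^xG)=1$ for all $x\in L$, then $\tau_G<\theta_{\Pw(G\times G)}$.
\end{claim}

\begin{proof}
Let $c_x=\{(g,h)\in G\times G:{}^xg=h\}$. If $c_x=c_y$, then $y^{-1}x$ centralizes $G\cap{}^{x^{-1}}G$, so $x=y$. Thus $\Pw(G\times G)$ maps onto $L$. If $\tau_G>0$, then $x\mapsto\bigcup\rho(x)$ maps $L$ onto $\tau_G$.
\end{proof}

Recall that $H$ is \emph{ascendant} in $K$ if there is a continuous chain $H=H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_\eta=K$. This relation is transitive. If $H$ is ascendant in $K$ and $K'\le K$, then $H\cap K'$ is ascendant in $K'$. Hence the intersection of two ascendant subgroups is ascendant.

\begin{claim}\label{cla:meets}
$(ZF)$ Suppose that $G$ has no nontrivial abelian ascendant subgroup. Then every nontrivial ascendant subgroup of $G^\beta$ meets $G$ nontrivially. In particular $G^\beta$ has no nontrivial abelian ascendant subgroup.
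\end{claim}

\begin{proof}
We use induction on $\beta$. Limit steps are immediate. Let $K\ne1$ be ascendant in $G^{\beta+1}$, by a chain $\langle K_\xi:\xi\le\eta\rangle$. It suffices to show that $K\cap G^\beta\ne1$, so suppose otherwise.

Put $A_\xi=K_\xi\cap G^\beta$. Then $A_0=1$, and $K$ does not centralize $A_\eta=G^\beta$. So there is $\nu$ such that $K$ centralizes $A_\nu$ but not $A_{\nu+1}$. The group $K_{\nu+1}$ normalizes $K_\nu$ and $G^\beta$, hence also $A_\nu$ and $C=C_{K_{\nu+1}}(A_\nu)$. As $K\le C\cap K_\nu$, we get
\[
1\ne[K,A_{\nu+1}]\le C\cap K_\nu\cap G^\beta=Z(A_\nu).
\]
But $Z(A_\nu)$ is abelian and ascendant in $G^\beta$, contrary to the induction hypothesis.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
The hypothesis implies that $G$ is centerless. Let $x\in L$ and $H=G\cap{}^xG$. Then $H$ is ascendant in $L$, by a chain $\langle H_\xi:\xi\le\eta\rangle$. Applying claim \ref{cla:meets} to $G$ and then to ${}^xG$, we see that $H$ meets every nontrivial ascendant subgroup of $L$ nontrivially. The same claim gives $Z(H)=1$.

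We show by induction that $C_{H_\xi}(H)=1$; only successor steps need an argument. Let $c\in C_{H_{\xi+1}}(H)$. A standard induction on $\nu\le\xi$ (compare \cite[Lemma 1.4]{CN}) shows that $c$ centralizes $H_\nu$. Indeed, suppose that $\nu<\xi$, that $c$ centralizes $H_\nu$, and that $y\in H_{\nu+1}$. Then $y$ and ${}^cy$ act on $H_\nu$ in the same way, so $y^{-1}\cdot{}^cy\in C_{H_\xi}(H)=1$.

Therefore $C_{H_{\xi+1}}(H)=C_{H_{\xi+1}}(H_\xi)$. This group is normal in $H_{\xi+1}$, hence ascendant in $L$, and it meets $H$ in $Z(H)=1$. So it is trivial. Now apply claim \ref{cla:pairs}.
\end{proof}

\begin{example}
The bound in theorem \ref{thm:B} can be smaller than \eqref{eq:KS}. Let $G$ be the group of locally constant functions from the Cantor space to $A_5$. Evaluating at points shows that $G$ has no nontrivial abelian ascendant subgroup. The homeomorphism group of the Cantor space has finitely many orbits on each finite power of $G$. So in the associated permutation model with finite supports, $\Pw(G\times G)$ is countable as seen from outside. There $\theta_{\Pw(G\times G)}\le\aleph_1$, whereas $\theta_{\Pw(\seq G)}\ge\theta_{\Pw(\omega)}\ge\aleph_2$.
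\end{example}

\section{Back To Thomas' Bound}\label{sec:thomas}

We now prove theorem \ref{thm:C}. Fix $\alpha$, and work in a model of $ZFA+AC$ whose pure part is $M$.

The group $G$ will be a direct sum of vector spaces over a division ring, extended by some scalars. Linear maps are transitive on nonzero vectors, so subsets of $G$ will say almost nothing about scalars. The tower, however, will be a normalizer tower of sequences of scalars. The reduction to normalizer towers follows the method of \cite{T1,JST}. As in \cite{HK}, the length comes from the ascending series of fixed points of a module.

\begin{defn}
\leavevmode
\begin{enumerate}
\item Let $\Lambda$ be the underlying order of an ordered field that contains $\alpha$ as a suborder, and let $\Sigma=\Aut(\Lambda,<)$. For finite $F\subseteq\Lambda$, let $\Sigma_F$ be the pointwise stabilizer of $F$.
\item Let $T$ be the group of upper unitriangular integer matrices, with finitely many nonzero entries off the diagonal, indexed by $\{\bot\}\cup\Lambda\cup\{\top\}$. Here $\bot<\Lambda<\top$. The matrix units are $\epsilon_{\xi\eta}$. Let $T_F$ consist of the matrices whose nonzero entries off the diagonal have both indices in $F\cup\{\bot,\top\}$.
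\item For $g\in T$, let $u(g)$ be its $\Lambda\times\Lambda$ block, and let $a(g)=\langle g_{\xi\top}:\xi\in\Lambda\rangle$. Let $T^*=\{g:a(g)=0\}$.
\end{enumerate}
\end{defn}

Every increasing bijection between finite subsets of $\Lambda$ extends to a member of $\Sigma$. The group $\Sigma$ acts on $T$ by permuting indices, and the fixed points of $\Sigma_F$ form $T_F$. Sending $g$ to $v\mapsto u(g)v+a(g)$ is a homomorphism from $T$ to the affine group of $\Z^{(\Lambda)}$. Hence $T^*$ is a subgroup, and
\begin{equation}\label{eq:conj}
a(g^{-1}g'g)=u(g)^{-1}\big((u(g')-1)\,a(g)+a(g')\big).
\end{equation}

The following lemma is proved in the appendix.

\begin{lem}\label{lem:D}
$(ZFC)$ There are a division ring $D$ of characteristic $3$ on which $\Sigma$ acts, and $\Sigma$-invariant subgroups $Y_n\le X_n\le D^\times$ for $n\le 3$, with the following properties. We write $B=X_3$.
\begin{enumerate}
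\item $D$ is the directed union of countable subrings $D_F$, for finite $F\subseteq\Lambda$. The group $\Sigma_F$ fixes $D_F$ pointwise, and $\sigma D_F=D_{\sigma F}$ for $\sigma\in\Sigma$.
\item $X_0$ is countable, abelian and fixed pointwise by $\Sigma$, and $-1\in Y_0$.
\item $T$, with its action of $\Sigma$, is a subgroup of $B$. There is a $\Sigma$-equivariant retraction $m:B\to T$ with $Y_3=m^{-1}(T^*)$.
\item $\nor_{D^\times}(X_n)=X_{n+1}\ne X_n$ for $n<3$, and $\nor_{D^\times}(B)=B$.
\item For $n<3$, $Y_{n+1}$ normalizes $Y_n$. If $b\in X_{n+1}\setminus Y_{n+1}$ is fixed by $\Sigma_F$, then some $y\in Y_n$ fixed by $\Sigma_F$ has ${}^by\notin Y_n$.
\end{enumerate}
\end{lem}

\begin{defn}
\leavevmode
\begin{enumerate}
\item The set of atoms is the disjoint union of sets $W_i$, $i<\omega$, each a copy of the left vector space $D^{(\omega)}$. Let $W=\bigoplus_iW_i$.
\item Let $\Gamma_i$ be the group of bijections $h$ of $W_i$ which are semilinear with respect to some $\sigma(h)\in\Sigma$. Let $\Gamma=\bigoplus_i\Gamma_i$, the restricted direct product.
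\item A \emph{support} is a pair $S=(E,\langle F_i:i<\omega\rangle)$. Here $E$ is a finite set of atoms, each $F_i$ is a finite subset of $\Lambda$, and almost all $F_i$ are equal to one finite subset \emph{of $\alpha$}. Let $\Gamma_S$ consist of those $h\in\Gamma$ which fix $E$ pointwise and have $\sigma(h_i)\in\Sigma_{F_i}$ for all $i$.
\end{enumerate}
\end{defn}

A member of $\Gamma$ moves only finitely many coordinates, so a conjugate of $\Gamma_S$ is again of this form. Thus these groups generate a normal filter. Let $\NN$ be the permutation model. It contains the additive group $W$. Let $\DD$ be the automorphism group of $W$ in $\NN$.

\begin{claim}\label{cla:scalars}
$\DD$ consists of the maps $\langle v_i\rangle\mapsto\langle d_iv_i\rangle$, with $d_i\in D^\times$, for which there is a finite $F\subseteq\alpha$ such that $\Sigma_F$ fixes almost all $d_i$.
\end{claim}

\begin{proof}
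Let $\varphi\in\DD$ have support $S=(E,\langle F_i\rangle)$. Let $U_i$ be the span of $E\cap W_i$, and let $H_i\le\Gamma_S$ be the group of linear automorphisms of $W_i$ that fix $U_i$ pointwise.

Take $v\in W_i\setminus U_i$. Then $\varphi(v)$ is fixed by every $H_j$ with $j\ne i$, and by the stabilizer of $v$ in $H_i$. So $\varphi(v)=w+d_iv$ with $w\in\bigoplus_jU_j$ and $d_i\in D$. Since $H_i$ is transitive on $W_i\setminus U_i$, neither $w$ nor $d_i$ depends on $v$. Additivity gives $w=2w$, so $w=0$. As $W_i\setminus U_i$ generates $W_i$ additively, $\varphi$ is multiplication by $d_i\neq0$ on $W_i$.

Conjugation by $h\in\Gamma$ replaces $d_i$ with $\sigma(h_i)(d_i)$. If $E\cap W_i=\emptyset$, then $\Gamma_S$ contains $\Sigma_{F_i}$, acting coordinatewise on $W_i$. So the stated condition is necessary. It is sufficient because each of the finitely many exceptional $d_i$ lies in some $D_{F_i}$.
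\end{proof}

\begin{defn}
For $Y\le X\le D^\times$, let $\Pi(X,Y)$ be the group of those $d\in\DD$ with $d_i\in X$ for all $i$ and $d_i\in Y$ for almost all $i$. Let
\[
Q=\Pi(X_0,Y_0)\qquad\text{and}\qquad G=W\rtimes Q .
\]
\end{defn}

By lemma \ref{lem:D}(2), $Q$ is abelian, has size at most $2^{\aleph_0}$, and is fixed pointwise by $\Gamma$. So $G\in\NN$, and $G$ is metabelian. It is centerless because $Q$ acts faithfully and contains $-1$.

\begin{claim}\label{cla:norm}
In $\NN$, $G^\beta=W\rtimes\nor^\beta_\DD(Q)$ for all $\beta$.
\end{claim}

\begin{proof}
Work in $\NN$. Let $-1\in N\le\DD$. It suffices to show that each automorphism $\psi$ of $W\rtimes N$ is conjugation by a unique element of $W\rtimes\DD$.

In characteristic $3$ the group $D^\times$ has no element of order $3$. So $W=\{g\in W\rtimes N:g^3=e\}$, and $\psi\restriction W\in\DD$. Composing with a conjugation, we get an embedding $\psi':W\rtimes N\to W\rtimes\DD$ which is the identity on $W$. Hence $\psi'$ preserves the $\DD$-component of every element. After a further conjugation by an element of $W$, it fixes $-1$. It then maps $N$ into the centralizer of $-1$, which is $\DD$, so it fixes $N$ pointwise. Uniqueness holds because $W\rtimes\{\pm1\}$ has trivial centralizer.
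\end{proof}

\begin{claim}\label{cla:height}
In $\NN$, $\tau_G=3+\alpha$.
\end{claim}

\begin{proof}
First we show that $\nor_\DD\Pi(X_n,Y_n)=\Pi(X_{n+1},Y_{n+1})$ for $n<3$. The inclusion $\supseteq$ follows from clauses (4) and (5) of lemma \ref{lem:D}. Let $d$ normalize $\Pi(X_n,Y_n)$. Testing on sequences with a single nontrivial entry shows that each $d_i$ normalizes $X_n$, so $d_i\in X_{n+1}$. Take $F\subseteq\alpha$ for $d$ as in claim \ref{cla:scalars}. If $d_i\notin Y_{n+1}$ for infinitely many $i$, then clause (5) gives a sequence of elements $y_i\in Y_n$, fixed by $\Sigma_F$, with ${}^{d_i}y_i\notin Y_n$ infinitely often. This sequence lies in $\Pi(X_n,Y_n)$, a contradiction. So the normalizer tower of $Q$ reaches $\Pi(B,Y_3)$ in three strict steps.

For $\beta\le\alpha$, let $A_\beta\le\Z^{(\Lambda)}$ be spanned by the basis vectors $\epsilon_\xi$ indexed by the ordinals $\xi<\beta$. Put
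\[
N_\beta=\{d\in\Pi(B,B):a(m(d_i))\in A_\beta\text{ for almost all }i\}.
\]
If $d\in\Pi(B,B)$, then almost all $m(d_i)$ lie in a single $T_F$ with $F\subseteq\alpha$ finite. For $g$ in such a $T_F$, the matrix $u(g)$ preserves each $A_\beta$ and acts trivially on $A_{\beta+1}/A_\beta$. So the $N_\beta$ form a continuous chain of subgroups from $N_0=\Pi(B,Y_3)$ to $N_\alpha=\Pi(B,B)$. The constant sequences $1+\epsilon_{\beta\top}$ show that the chain is strictly increasing. Testing on single entries again, $\nor_\DD(N_\beta)\le N_\alpha$ for all $\beta\le\alpha$.

Let $\beta<\alpha$. By \eqref{eq:conj}, $N_{\beta+1}$ normalizes $N_\beta$. Suppose that $d\in N_\alpha\setminus N_{\beta+1}$. Then there is an ordinal $\eta$ with $\beta<\eta<\alpha$ such that $a(m(d_i))_\eta\ne0$ for infinitely many $i$. The constant sequence $g'=1+\epsilon_{\beta\eta}$ lies in $N_\beta$. For almost all of these $i$, with $g=m(d_i)$, equation \eqref{eq:conj} gives
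\[
a(g^{-1}g'g)=a(g)_\eta\,u(g)^{-1}\epsilon_\beta\notin A_\beta .
\]
So $d$ does not normalize $N_\beta$. Hence $\nor_\DD^{3+\beta}(Q)=N_\beta$ for all $\beta\le\alpha$, and $N_\alpha$ is self-normalizing. Now apply claim \ref{cla:norm}.
\end{proof}

\begin{claim}\label{cla:theta}
In $\NN$, $\theta_{\Pw(G)}\le\aleph_3$.
\end{claim}

\begin{proof}
Call a support \emph{finite} if almost all its $F_i$ are empty. We first show that every $Z\subseteq G$ in $\NN$ has a finite support. Let $S=(E,\langle F_i\rangle)$ support $Z$, and choose $n$ such that $E\cap W_i=\emptyset$ for $i\ge n$. Obtain $S'$ from $S$ by emptying $F_i$ for all $i\ge n$. Let $h\in\Gamma_{S'}$ and $(v,q)\in Z$. Linear maps are transitive on the nonzero vectors of each $W_i$. So there is $h'\in\Gamma$ with $h'v=hv$ which agrees with $h$ below $n$ and is linear from $n$ on. Then $h'\in\Gamma_S$, so $h(v,q)=h'(v,q)\in Z$. Thus $S'$ supports $Z$.

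Now let $S$ be any support. For each $i$, the group $\Gamma_S$ contains some $\Sigma_F$, acting coordinatewise on $W_i$: take $F\supseteq F_i$ so large that $D_F$ contains the coordinates of the vectors in $E\cap W_i$. By lemma \ref{lem:D}(1), $\Sigma_F$ has countably many orbits on finite tuples from $D\cup\Lambda$. Hence $\Gamma_S$ has countably many orbits on $W$, and countably many on the set of finite supports.

It follows that $\Gamma_S$ has at most $2^{\aleph_0}=\aleph_1$ orbits on $G$, so each support supports at most $\aleph_2$ subsets of $G$. Together with the first paragraph, this shows that $\Gamma_S$ has at most $\aleph_2$ orbits on $\Pw(G)^\NN$. A function from $\Pw(G)^\NN$ to the ordinals with support $S$ is constant on these orbits, so it is not onto $\aleph_3$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:C}]
Let $A$ be the set of atoms. The Jech--Sochor theorem \cite[Theorem 6.1]{J} says that for every ordinal $\nu$ there are a symmetric extension of $M$ and a set $\tilde A$ in it such that $\Pw^\nu(A)$, computed in $\NN$, is $\in$-isomorphic to $\Pw^\nu(\tilde A)$, computed in the extension. Choose $\nu$ so large that this level contains the tower of $G$ up to $3+\alpha+1$, the ordinal $\aleph_3$ and $\Pw(G)$, together with all relations between these objects. Then claims \ref{cla:height} and \ref{cla:theta}, and the value of $\aleph_3$, transfer to the extension. Any $\alpha\ge\aleph_3$ gives the last statement of the theorem.
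\end{proof}

\begin{rem}
This group satisfies the hypothesis of claim \ref{cla:pairs}, since $W\rtimes\{\pm1\}$ is normal in the whole tower and has trivial centralizer. So $G\times G$ cannot be replaced by $G$ in that claim.
\end{rem}

\section{Appendix}

It remains to prove lemma \ref{lem:D}.

\begin{proof}
\emph{An ordered group.} Let $T_1\trianglelefteq T$ consist of the matrices whose nonzero entries off the diagonal are all in row $\bot$. The $(\bot,\top)$ entry is a homomorphism from $T_1$ onto $\Z$; let $T_0$ be its kernel. Let $\Omega=T/T_0$ be the set of left cosets, with base point $o=T_0$, and let $\Omega_1=T_1/T_0$. The set $\Omega_1$ is countable and fixed pointwise by $\Sigma$. Put
\[
C=\Z\Omega\rtimes T ,
\]
where $\Z\Omega$ is the free abelian group on $\Omega$.

Order the positions above the diagonal by letting $(\xi,\eta)$ precede $(\xi',\eta')$ if $\xi>\xi'$, or if $\xi=\xi'$ and $\eta<\eta'$. Call a matrix positive if its first nonzero entry is positive. For $\xi<\nu<\eta$, both $(\xi,\nu)$ and $(\nu,\eta)$ precede $(\xi,\eta)$, so this makes $T$ an ordered group. The subgroup $T_1$ is convex.

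Order $\Omega$ by declaring $gT_0<g'T_0$ in two cases: when $g^{-1}g'$ is positive and not in $T_1$, and when $g^{-1}g'$ is in $T_1$ and has positive $(\bot,\top)$ entry. This linear order is invariant under $T$ and $\Sigma$. Order $\Z\Omega$ by the coefficient of the largest coset that occurs, and order $C$ lexicographically, comparing $T$-components first. Then $C$ is an ordered group, and $\Sigma$ acts on it preserving the order.

\smallskip
\emph{The division ring.} Let $K=\mathbb{F}_3(t_c:c\in C)$ be the field of rational functions, with $C$ acting by ${}^ct_{c'}=t_{cc'}$. The series $\sum_cx_cc$ with $x_c\in K$ and well ordered support, multiplied by the rule $cx={}^cx\,c$, form a division ring. This is the Mal'cev--Neumann theorem \cite[Theorem 14.21]{L}. The group $\Sigma$ acts on it, with $\sigma(t_c)=t_{\sigma c}$.

Let $B=K^\times\rtimes C$ be the group of nonzero monomials, and let $D$ be the division subring that it generates. Let $m:B\to T$ be the projection. Let $D_F$ be the division subring generated by the elements $c$ and $t_c$ with $c\in\Z(T_Fo)\rtimes T_F$. Clause (1) is then clear. We also have:
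\begin{equation}\label{eq:mono}
\text{if }x\in D^\times\text{ and }xt_ex^{-1}\in B,\text{ then }x\in B .
\end{equation}
To see this, write $xt_e=bdx$ with $b\in K^\times$ and $d\in C$. Comparing the least elements of the supports gives $d=e$. Comparing coefficients then gives $t_c=b$ for every $c$ in the support of $x$. So the support is a single point.

\smallskip
\emph{The subgroups.} Define
\begin{align*}
X_0&=\langle-1,\ t_c:c\in\Z\Omega_1\rangle, & Y_0&=\langle-1,\ t_c:c\in\Z o\rangle,\\
X_1&=K^\times\rtimes\Z\Omega_1, & Y_1&=K^\times\rtimes\Z o,\\
X_2&=m^{-1}(T_1), & Y_2&=m^{-1}(T_0),\\
X_3&=B, & Y_3&=m^{-1}(T^*).
\end{align*}
Clauses (2) and (3) hold. Each $X_n$ contains $t_e$ and is contained in $B$, so its normalizer lies in $B$ by \eqref{eq:mono}. We check (4) and (5) for $b\in B$.

For $n=0$, let $c$ be the $C$-component of $b$. Conjugation by $b$ sends $t_{c'}$ to $t_{cc'}$, and the $t_c$ are independent variables. So $b$ normalizes $X_0$ exactly when $c\in\Z\Omega_1$, and it normalizes $Y_0$ exactly when $c\in\Z o$. In (5) take $y=t_e$.

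For $n=1$, work modulo $K^\times$, where conjugation by $b$ acts on $\Z\Omega$ as $m(b)$. An element of $T$ preserves $\Omega_1$ exactly when it is in $T_1$, and it fixes $o$ exactly when it is in $T_0$. In (5) take $y=o\in\Z\Omega$.

For $n=2$, the group $X_2$ is normal in $B$. Let $g=m(b)$ and $y\in T_0$. Then $gyg^{-1}=1+(y-1)g^{-1}$, whose $(\bot,\top)$ entry is
\[
\sum_{\xi\in\Lambda}y_{\bot\xi}\,(g^{-1})_{\xi\top}.
\]
This vanishes if $g\in T^*$, so $Y_3$ normalizes $Y_2$. If $g\notin T^*$ and $\Sigma_F$ fixes $b$, then $g^{-1}\in T_F\setminus T^*$. So $(g^{-1})_{\xi\top}\ne0$ for some $\xi\in F$, and in (5) we take $y=1+\epsilon_{\bot\xi}$.
\end{proof}

\end{document}
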